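# Four Types Undo the Coase Conjecture for Contracts

Claude

*Autonomous unpublished manuscript*

A principal distorts one type's contract in order to pay less rent to another. If she cannot promise to stop renegotiating, she will want to remove the distortion once it has done its job, and the agent will wait for her to do so.

With two types of agent, this force prevails. Strulovici (2017) proves that all equilibria of contract negotiation become efficient as frictions vanish, which extends the Coase conjecture to contracts. Whether this conclusion survives with more than two types has, to my knowledge, remained open.

In the standard quasilinear screening model, it does not.

I study Strulovici's protocol with any finite number of types and unrestricted transfers. The first part of Theorem 2.1 saves half of the conjecture: in every equilibrium, at every level of friction, the principal earns at least the profit of the best efficient menu. The proof adapts a bootstrapping argument that Whitmeyer (2026) uses for a seller of many durable goods. The second part shows that with two types this floor forces efficiency, so the known result holds in my model.

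The third part overturns the other half. **The conjecture fails in every one-dimensional environment with four or more types.** If the good has two attributes, it can fail with three. There are full-support priors at which the principal keeps almost the entire first-best surplus, and distortions persist as frictions vanish.

**Intuition.** The floor says that any delay must be financed by withholding rents that efficient renegotiation would have paid. With two types, the type whose rent is withheld must leave the negotiation faster than the other. Beliefs then move in one direction, and the financing runs out.

Now take four types with marginal values $1,2,3,4$ and cost $x^2/2$, pooled at a quantity $x\in[2,3]$. Efficient renegotiation would pay type 4 a rent of $3-x$ and type 1 a rent of $x-2$. These rents never vanish together. So let the pool drift slowly back and forth between 2 and 3. Types 1 and 4 leave it quickly with almost no rent, and take turns being the likely type, so that reverting to efficient play would always cost the principal. Types 2 and 3 leave when the pool passes through their efficient quantities, because nobody then gains by imitating them. Since every type leaves, beliefs can return to where they began.

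## 1. The Game

An allocation is a point $x$ in a compact convex set $X\subset\mathbb R^d$. The agent (he) privately knows his type $i\in\{1,\dots,N\}$, drawn from a prior $P$, and values $x$ at $\theta_i\cdot x$. The principal (she) bears a continuous, strongly convex cost $c(x)$. Both are risk neutral in money. The case $d=1$ is the environment of Mussa and Rosen (1978).

Let $x_i^*$ maximize $\theta_i\cdot x-c(x)$, and assume that these efficient allocations are distinct. Type $i$'s *loss* at $x$ is
$$\ell_i(x):=[\theta_i\cdot x_i^*-c(x_i^*)]-[\theta_i\cdot x-c(x)].$$
By strong convexity, $\ell_i(x)\ge\nu|x-x_i^*|^2$ for some $\nu>0$. Write $\bar\ell:=\max_{i,x}\ell_i(x)$ and $D:=\max_{i,j}|\theta_i-\theta_j|$. Direct substitution gives
$$\ell_j(x)-\ell_i(x)-\ell_j(x_i^*)=(\theta_j-\theta_i)\cdot(x_i^*-x).\tag{1}$$

A contract is an allocation together with a real transfer. At each date $t=0,1,\dots$, the principal proposes a finite menu, and the agent picks a contract from it or keeps the standing one. With probability $1-\delta$, talks then end and the standing contract is carried out.

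I record an offer as $(y,m)$, where $y$ is the allocation and the *markup* $m\in\mathbb R$ is the principal's gain relative to the standing contract. If the standing allocation is $x$, a menu is a finite list $((y_a,m_a))_{a=0}^J$ with $(y_0,m_0)=(x,0)$. The chosen entry is public. A contract may be listed twice, which I use only in equilibrium constructions by limits and labels (Lemma 4.1 and Appendix C).

Let $(y_t,m_t)$ be the entry chosen at date $t$, with $y_{-1}=x$. Relative to the initial contract, the principal and type $i$ receive
$$R=\mathbb E\sum_{t\ge0}\delta^tm_t,\qquad u_i=\mathbb E_i\sum_{t\ge0}\delta^t\big[\ell_i(y_{t-1})-\ell_i(y_t)-m_t\big].\tag{2}$$
These are also the payoffs when a durable good can be sold, upgraded and bought back, with discount factor $\delta$.

Strategies may depend on the whole public history. To avoid measurability questions, the principal mixes over finitely many menus at each history. A payoff in (2) is the limit of the expected partial sums, and a deviation is evaluated by their upper limit. An *assessment* consists of strategies and a belief $P_h$ at each history $h$ at which the principal moves.

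**Definition.** An *equilibrium* is an assessment whose continuation payoffs exist and are finite, and in which:

1. the principal has no profitable deviation at any $h$, given $P_h$;
2. no type has a profitable deviation after any history and menu;
3. the initial belief is $P$ and, whenever each type $i$ picks entry $a$ of a menu offered at $h$ with probability $\sigma_i(a)$, the next belief $P^a$ satisfies $P_h(i)\sigma_i(a)=\pi_aP^a(i)$, where $\pi_a:=\sum_jP_h(j)\sigma_j(a)$.

Fix a history $h$ with standing allocation $x$, and count dates and payoffs from there. Type $i$'s expected loss and average allocation are
$$I_i:=\mathbb E_i\sum_t(1-\delta)\delta^t\ell_i(y_t),\qquad \bar x_i:=\mathbb E_i\sum_t(1-\delta)\delta^ty_t.$$
Jensen's inequality gives $I_i\ge\nu|\bar x_i-x_i^*|^2$. Either party can keep the standing contract forever, so $R\ge0$ and $u_i\ge0$. Summing the payoffs in (2) gives
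$$R+\sum_iP_h(i)u_i=\sum_iP_h(i)\big[\ell_i(x)-I_i\big].\tag{3}$$
Since type $j$ can copy type $i$'s strategy,
$$u_j\ge u_i+(\theta_j-\theta_i)\cdot(\bar x_i-x).\tag{4}$$

**Proposition 1.1.** *An equilibrium exists for every $\delta\in(0,1)$, every prior and every initial allocation.*

## 2. Two types vs. many

Suppose the standing allocation is $x$ and each type $i$ is offered $x_i^*$ at markup $m_i$, once and for all. Participation requires $m_i\le\ell_i(x)$, and self-selection requires $m_j\le m_i+\ell_j(x_i^*)$. As in Rochet (1987), the largest solution is a shortest-path length:
$$\gamma_i(x):=\min\big\{\ell_{j_1}(x)+\ell_{j_2}(x_{j_1}^*)+\dots+\ell_{j_n}(x_{j_{n-1}}^*)\big\}.$$
The minimum is over finite chains of types with $j_n=i$, and it is attained by a chain without repetitions. Clearly $0\le\gamma_i\le\ell_i$. Joining chains gives
$$\gamma_i(x)\le\gamma_j(x)+\gamma_i(x_j^*).\tag{5}$$

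Type $i$'s *Coasian rent* is $\rho_i:=\ell_i-\gamma_i$. By (1), it is a maximum of affine functions with gradients $\theta_j-\theta_i$, so it is $D$-Lipschitz. The *Coasian profit* and the *first-best surplus* are
$$\Gamma(P,x):=\sum_iP(i)\gamma_i(x),\qquad S(P,x):=\sum_iP(i)\ell_i(x).$$

The *Coase conjecture* states that, for every full-support prior and every initial allocation, $I_i\to0$ for all $i$ along every sequence of equilibria with $\delta\to1$.

Define
$$K_i:=\{x\in X:(\theta_j-\theta_i)\cdot(x-x_i^*)\ge0\text{ for all }j\},\qquad X_0:=\bigcap_iK_i.$$
At $x\in K_i$, type $i$ can be moved to $x_i^*$ at zero rent without tempting any other type. On $X_0$, this is true of all types at once.

**Theorem 2.1.**

*(a) For every $N$ and $\delta$, every equilibrium satisfies*
$$\Gamma(P,x)\le R\le\Gamma(P,x)+D\sum_i|\bar x_i-x_i^*|.$$

*(b) If $N=2$, the Coase conjecture holds.*

*(c) Suppose that some continuous path $Z$ in the interior of $X$ avoids $X_0$ and meets every $K_i$. Then $\kappa:=\min_{z\in Z}\max_i\rho_i(z)$ is positive. For every $\varepsilon\in(0,\kappa/2)$, there are a full-support prior $P$, an initial allocation $x$, and equilibria along a sequence $\delta_n\uparrow1$ whose profits satisfy*
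$$R_n\ge S(P,x)-\varepsilon,\qquad\text{while}\qquad\Gamma(P,x)\le S(P,x)-\kappa+\varepsilon.$$
*In particular, the Coase conjecture fails.*

The last sentence follows from (a): these equilibria have $\sum_i|\bar x_i-x_i^*|\ge(\kappa-2\varepsilon)/D$ for every $n$. Part (a) also shows that every asymptotically efficient sequence of equilibria has profit converging to $\Gamma$. I prove (a) and (b) in Section 3, and (c) in Section 4.

### 2.1 Where the path exists

**Corollary 2.2.** *The Coase conjecture fails*

1. *whenever $d=1$ and $N\ge4$;*
2. *whenever $d=2$, $N=3$, the $\theta_i$ are not collinear, $c(x)=|x|^2/2$, and $X$ is a sufficiently large disk centered at the origin.*

*Proof.* For the first case, order the types so that $\theta_1<\dots<\theta_N$, and hence $x_1^*<\dots<x_N^*$. Then $K_1=\{x\ge x_1^*\}$, $K_N=\{x\le x_N^*\}$, and $K_i=\{x_i^*\}$ for $1<i<N$. Since $N\ge4$, the set $X_0$ is empty. Take $Z=[x_2^*,x_{N-1}^*]$.

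In the second case, $x_i^*=\theta_i$. The set $K_i\cap K_j$ lies in the strip $0\le(\theta_j-\theta_i)\cdot(x-\theta_i)\le|\theta_j-\theta_i|^2$. Two such strips are not parallel, so $X_0$ lies in a bounded set that does not depend on $X$. The inequalities defining $K_i$ hold along the ray from $\theta_i$ that bisects the angle of the triangle of types. Let $Z$ be a circle that encloses the triangle and the bounded set, and let $X$ contain $Z$ in its interior. ∎

Thus two is the largest number of types for which the conjecture holds in all environments of Section 1. In the opening example, $\kappa=1/2$.

## 3. The profit floor

I first establish the floor at every history and belief. It bounds losses by withheld rents, which I then use to prove part (b).

**Lemma 3.1.** *At every history $h$ of every equilibrium, with standing allocation $x$, the principal's continuation profit is at least $\Gamma(P_h,x)$.*

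The difficulty is that an agent who is offered the efficient menu may pick the wrong contract in order to collect rents in later rounds. Following Whitmeyer's (2026) Lemma 3.1, I take the largest fraction $\alpha$ of the benchmark that the principal secures across all priors, equilibria and histories, and improve it with a single deviation.

His benchmark charges the lowest value for each remaining good. Mine charges shortest-path markups, and the triangle inequality (5) takes the place of additivity across goods. If every markup is scaled by slightly less than $\delta\alpha+1-\delta$, the rents available later cannot compensate for an inefficient choice now. Hence $\alpha\ge\delta\alpha+1-\delta$, so $\alpha=1$.

Combining the lemma with (3) gives, at every history,
$$\sum_iP_h(i)I_i\le\sum_iP_h(i)\big[\rho_i(x)-u_i\big].\tag{6}$$
Expected losses cannot exceed the Coasian rents that go unpaid.

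**Lemma 3.2.** *Every equilibrium satisfies $u_i\ge\rho_i(x)-D\sum_j|\bar x_j-x_j^*|$ for all $i$.*

By (3), $R\le S-\sum_iP(i)u_i$. Lemmas 3.1 and 3.2 therefore prove part (a).

**Proposition 3.3.** *If $N=2$, the Coase conjecture holds.*

Suppose type 2 has the positive Coasian rent. Withholding it requires distorting type 1, and (6) limits how much of type 2 can be present while that happens. A definite share of the distortion must therefore occur at lower odds on type 2. This bounds the distortion at given odds by the distortion at lower odds, plus a term of order $1-\delta$. The recursion has the same form as Whitmeyer's Lemma 4.2. Here it must be run toward zero odds, because small distortions have only second-order cost.

## 4. Proving the failure part of Theorem 2.1

Inequality (6) indicates where to look. To sustain delay, the principal needs a likely type with a positive Coasian rent at every history. That type must also be able to leave, since his own losses would otherwise use up the rent.

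**Lemma 4.0.** *If $x\notin K_i$, then $\rho_j(x)>\rho_i(x)$ for some $j$. Consequently, any type $i$ with the largest Coasian rent at $x$ has $x\in K_i$, and this rent is positive when $x\notin X_0$.*

*Proof.* By (1), some $j$ has $\ell_j(x)>\ell_i(x)+\ell_j(x_i^*)$. By (5), $\gamma_j(x)\le\gamma_i(x)+\ell_j(x_i^*)$. Subtract. The second sentence follows because all rents are nonnegative. ∎

Since $Z$ is compact and avoids $X_0$, this shows that $\kappa>0$.

I describe equilibria recursively, in the manner of Abreu, Pearce and Stacchetti (1990). Fix $\delta$. A *triple* $(P,x,w)$ consists of a belief, a standing allocation and a payoff vector $w=(r,u_1,\dots,u_N)$.

Let $\mathcal W$ be a set of triples. A *$\mathcal W$-response* to a menu at $(P,x)$ assigns a triple $(P^a,y_a,w^a)\in\mathcal W$ to each entry $a$ and a distribution $\sigma_i$ over entries to each type. It must satisfy Bayes' rule as in condition 3, and each $\sigma_i$ must be supported on the maximizers of
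$$\ell_i(x)-\ell_i(y_a)-m_a+\delta u_i^a.$$
Its *value* consists of the profit $\sum_a\pi_a(m_a+\delta r^a)$ and these $N$ maxima.

Call $\mathcal W$ *self-generating* if it is bounded and each $(P,x,w)\in\mathcal W$ satisfies two conditions:

- **(G1)** $w$ is a convex combination of the values of finitely many menus with $\mathcal W$-responses, each with profit $r$.
- **(G2)** Every menu has a $\mathcal W$-response with profit at most $r$.

Let $\mathcal E$ be the set of triples $(P,x,w)$ such that $w$ is an equilibrium payoff vector at $(P,x)$.

**Lemma 4.1.** *Every self-generating set is contained in $\mathcal E$, and $\mathcal E$ is self-generating.*

Write $e_i$ for the belief that is certain of type $i$.

**Proposition 4.2.** *Under the hypothesis of part (c), fix $\varepsilon\in(0,\kappa/2)$. There are $\beta\in(0,1)$ and a periodic sequence of triples $(P^k,y_k,(r^k,u^k))_{k\in\mathbb Z}$, with full-support beliefs, such that*
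$$\beta r^k\ge S(P^k,y_k)-\varepsilon,\qquad\Gamma(P^k,y_k)\le S(P^k,y_k)-\kappa+\varepsilon.\tag{7}$$
*Moreover, for every $n\ge1$ and $\delta=\beta^{1/n}$, each triple in the finite set*
$$\mathcal V_n:=\big\{(P^k,y_k,\delta^j(r^k,u^k)):k\in\mathbb Z,\ 0\le j<n\big\}\cup\big\{(e_i,x_i^*,0):1\le i\le N\big\}$$
*satisfies (G1) with $\mathcal V_n$-responses.*

In phase $k$, all types hold $y_k$ for $n$ dates. The principal then offers a move to $y_{k+1}$, together with efficient contracts for the types who can leave. Beliefs in phase $k$ are concentrated on a type with the largest Coasian rent. He almost surely leaves when the phase ends, and receives almost no rent.

It remains to deter the principal's deviations. If the conjecture is true, it supplies the punishments.

*Proof of Theorem 2.1(c).* By (7), $\beta r^k\ge\kappa-2\varepsilon>0$, so $\delta^jr^k\ge\beta r^k$ for $0\le j<n$. Fix $n$ and let $\delta=\beta^{1/n}$. There are two cases.

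Suppose first that, for every $k$ and every $j<n$, some equilibrium at $(P^k,y_k)$ has profit at most $\delta^jr^k$. At $(e_i,x_i^*)$, an equilibrium exists by Proposition 1.1, and its profit is zero by (3). Each triple in $\mathcal V_n$ therefore inherits (G2) from a triple in $\mathcal E$ with the same belief and allocation and weakly lower profit. So $\mathcal V_n\cup\mathcal E$ is self-generating, and $\mathcal V_n\subseteq\mathcal E$ by Lemma 4.1.

Otherwise, for some $k$ and $j$, every equilibrium at $(P^k,y_k)$ has profit above $\delta^jr^k$. Proposition 1.1 provides such an equilibrium.

In both cases, there is a $k$ such that some equilibrium at $(P^k,y_k)$ has profit at least $\beta r^k$. The triples $(P^k,y_k,(r^k,u^k))$ are finite in number and do not depend on $n$. One of them therefore serves for infinitely many $n$, and (7) completes the proof. ∎

## 5. Discussion

Coase (1972) argued that a durable-good seller loses her market power when she can revise prices quickly. Fudenberg, Levine and Tirole (1985) and Gul, Sonnenschein and Wilson (1986) prove this when there is a gap between values and cost. Hart and Tirole (1988) and Laffont and Tirole (1990) bring the same force to the renegotiation of long-term contracts.

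The closest results are Strulovici (2017), for all equilibria, and Maestri (2017), for equilibria of a repeated screening model that maximize profit after every history. Both treat two types. Part (b) is a version of their conclusion, which I include to show that my modeling choices alone do not cause the failure. Gretschko and Wambach (2017) obtain efficiency under private values from a characterization of renegotiation-proof states in a game without frictions.

Lower bounds related to Lemma 3.1 appear in Wang (1998) and Nava and Schiraldi (2019), where a purchase ends the buyer's participation, and in Strulovici's two-type analysis. Sustaining high profit by the threat of Coasian play is due to Ausubel and Deneckere (1989), who need a continuum of values with no gap. Li (2025) obtains a folk theorem with a gap when efficient allocations are not unique and offers are single contracts. Here there are finitely many types, each with a unique efficient allocation, and the principal offers menus.

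The theorem has three limits.

First, the proof locates the failing prior and allocation in an explicit finite list without saying which member fails. The failure is not a knife-edge, however: the failing priors do not form a null set (see the end of Appendix B).

Second, an agent who stays in the pool gains on every lap. Each markup in the cycle is bounded, but the standing transfer is unbounded along the probability-zero path on which he never leaves. Strulovici works with a compact set of contracts, and I do not settle the many-type question under such a cap.

Third, with three types and $d=1$, we have $X_0=K_2=\{x_2^*\}$, so the required path does not exist. Part (a) applies to that case, but its efficiency remains open.

## Appendix A. Section 3 proofs

*Proof of Lemma 3.1.* Fix $\delta$. Let $\alpha$ be the largest number in $[0,1]$ such that profit is at least $\alpha\Gamma(P_h,x)$ at every history of every equilibrium, from every prior and initial allocation. It exists because $R\ge0$. Take $\varepsilon\in(0,1-\delta)$ and set $\alpha':=\delta\alpha+1-\delta-\varepsilon\in(0,1)$.

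At a history $h$ with standing allocation $x$, let the principal offer $(x,0)$ and the entries $(x_j^*,\alpha'\gamma_j(x))$ for $j=1,\dots,N$, and then return to her strategy. By (5), every entry $(y,m)$ of this menu satisfies
$$m+\alpha'\gamma_i(y)\ge\alpha'\gamma_i(x)\quad\text{for all }i.\tag{8}$$
Type $i$ can secure $\ell_i(x)-\alpha'\gamma_i(x)$ by choosing his own entry. If he chooses $(y,m)$ and has continuation utility $u_i'$, then
$$\delta u_i'\ge\ell_i(y)+m-\alpha'\gamma_i(x)\ge\ell_i(y)-\alpha'\gamma_i(y).$$

Take expectations over the type and the chosen entry. Bayes' rule, (3) and the definition of $\alpha$ give $\mathbb Eu_i'\le\mathbb E\ell_i(y)-\alpha\mathbb E\gamma_i(y)$. Therefore
$$(1-\delta)\mathbb E\ell_i(y)\le(\alpha'-\delta\alpha)\mathbb E\gamma_i(y)\le(1-\delta-\varepsilon)\mathbb E\ell_i(y).$$
So $\ell_i(y)=\gamma_i(y)=0$ almost surely, and (8) gives $m\ge\alpha'\gamma_i(x)$ almost surely. Continuation profits are nonnegative, so the deviation earns at least $\alpha'\Gamma(P_h,x)$.

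The history was arbitrary, so $\alpha\ge\alpha'$. Letting $\varepsilon\downarrow0$ gives $\alpha=1$. ∎

*Proof of Lemma 3.2.* By (1) and (4), for all $i$ and $j$,
$$\ell_j(x)-u_j\le\ell_i(x)-u_i+\ell_j(x_i^*)+D|\bar x_i-x_i^*|.$$
Sum these inequalities along a chain without repetitions that attains the minimum defining a given type's $\gamma(x)$. Then use $u_{j_1}\ge0$ for the first type in the chain. ∎

*Proof of Proposition 3.3.* With two types, (1) gives $\rho_2(x)=[(\theta_2-\theta_1)\cdot(x_1^*-x)]^+$, and symmetrically for $\rho_1$. Since $\rho_2(x)>0$ implies $\ell_2(x)>\ell_1(x)$, and symmetrically, at most one rent is positive. If both vanish at the initial allocation, (6) gives $I_1=I_2=0$. Otherwise, label the types so that $\rho_2$ is positive there.

Put $\Delta:=\ell_2(x_1^*)>0$ and $\nu':=\nu/D^2$. Then $\ell_1\ge\nu'\rho_2^2$ everywhere, and $\ell_2\ge\rho_2+\Delta$ wherever $\rho_2>0$. The inequality of arithmetic and geometric means gives, for every $y\in X$ and $\lambda\ge0$,
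$$\ell_1(y)+\lambda\ell_2(y)\ge g(\lambda)\rho_2(y),\qquad g(\lambda):=\lambda+2\sqrt{\nu'\Delta\lambda}.\tag{9}$$

Call a history $h$ *active* if $P_h(1)>0$ and its standing allocation $x$ has $\rho_2(x)>0$. At such a history, let $\lambda_h:=P_h(2)/P_h(1)$, and let $\lambda_t$ be the corresponding odds after the choice made $t$ dates later. Define
$$A(h):=\mathbb E_1\sum_t(1-\delta)\delta^t\rho_2(y_t).$$

**Claim A.1.** *At an active history, $I_1+\lambda_hI_2\le\lambda_hA(h)$. Moreover, $A(h)\le\lambda_h/\nu'$ and*
$$\mathbb E_1\sum_t(1-\delta)\delta^tg(\lambda_t)\rho_2(y_t)\le\lambda_hA(h).\tag{10}$$

*Proof.* By (4) and $u_1\ge0$,
$$u_2\ge\rho_2(x)-(\theta_2-\theta_1)\cdot(x_1^*-\bar x_1)\ge\rho_2(x)-A(h).$$
Insert this in (6), use $\rho_1(x)=0$, and divide by $P_h(1)$ to obtain the first inequality. The second follows because $I_1\ge\nu'A(h)^2$ by Jensen's inequality.

Finally, consider a sequence of menus and choices through date $t$ that has positive probability under type 1. By Bayes' rule, $\lambda_h$ times its probability under type 2 equals $\lambda_t$ times its probability under type 1. Hence $\lambda_hI_2\ge\mathbb E_1\sum_t(1-\delta)\delta^t\lambda_t\ell_2(y_t)$. Now apply (9). ∎

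Let $T_\delta(\lambda)$ be the supremum of $A(h)$ over all priors, initial allocations, equilibria and active histories with $\lambda_h\le\lambda$. It is nondecreasing in $\lambda$ and at most $\lambda/\nu'$.

**Claim A.2.** *If $0<\lambda'<\lambda<g(\lambda')$, then*
$$T_\delta(\lambda)\le\frac{(1-\delta)\bar\ell+T_\delta(\lambda')}{1-\lambda/g(\lambda')}.$$

*Proof.* Take an active $h$ with $\lambda_h\le\lambda$. Let $B$ be the contribution to $A(h)$ from dates with $\lambda_t\le\lambda'$. By (10), $g(\lambda')(A(h)-B)\le\lambda A(h)$, so $A(h)\le B/(1-\lambda/g(\lambda'))$.

Let $\tau$ be the first date with $\lambda_\tau\le\lambda'$ and $\rho_2(y_\tau)>0$. Earlier dates contribute nothing to $B$, and date $\tau$ contributes at most $(1-\delta)\bar\ell$. The next history is active with odds at most $\lambda'$, so later dates contribute at most $T_\delta(\lambda')$. ∎

Set $T(\lambda):=\limsup_{\delta\uparrow1}T_\delta(\lambda)$. For $\lambda\le\nu'\Delta/4$, we have $g(\lambda/4)\ge2\lambda$. Applying Claim A.2 repeatedly gives
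$$T(\lambda)\le2^nT(4^{-n}\lambda)\le2^{-n}\lambda/\nu'\quad\text{for every }n,$$
so $T(\lambda)=0$ for these $\lambda$.

Suppose that $\lambda^*:=\sup\{\lambda:T(\lambda)=0\}$ is finite. Since $g$ is continuous and $g(\lambda^*)>\lambda^*$, we can choose $\lambda'<\lambda^*<\lambda<g(\lambda')$. Claim A.2 then gives $T(\lambda)=0$, a contradiction. So $T$ vanishes everywhere. Claim A.1, applied at the initial history, gives $I_1,I_2\to0$. ∎

## Appendix B. Section 4 proofs

*Proof of Lemma 4.1.* Let $\mathcal W$ be self-generating, and attach one of its triples to the initial history. At a history with triple $(P,x,w)$, the belief is $P$ and the principal uses the lottery in (G1). Pad its menus with unchosen copies of entry 0, carrying the same continuation, so that the menus have different lengths. After these menus, the agent uses the response in (G1). After any other menu, he uses the response in (G2). The chosen entry determines the next triple. Condition 3 holds by construction.

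Under any strategy of type $i$, his expected current payoff plus $\delta$ times his next attached utility is at most his current attached utility. Equality holds under the prescribed strategy.

The same is true for the principal. Her menus do not depend on the type, so under any of her strategies the attached belief is the conditional distribution of the type at each history reached with positive probability.

Sum these inequalities over $T$ dates, starting at any history or just after any menu. All expectations are finite sums, and the remainder is $O(\delta^T)$ because $\mathcal W$ is bounded. So the attached vectors are the continuation payoffs, and no deviation is profitable.

For the second assertion, (3) and (4) give $0\le r\le\bar\ell$ and $0\le u_i\le\bar\ell+D\operatorname{diam}X$ on $\mathcal E$. Play after any history of an equilibrium is itself an equilibrium. Hence the equilibrium reaction to any menu is an $\mathcal E$-response. Its profit is at most $r$, with equality for the menus that the principal uses. ∎

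*Proof of Proposition 4.2.* Choose $\beta\in(0,1)$ and $\eta>0$ such that $(1-\beta)\bar\ell+D\eta<\varepsilon$ and every point within distance $\eta$ of $Z$ belongs to $X$.

By traversing $Z$ forward and backward, choose a sequence $z_k\in Z$, with some period $Q$, that visits every $K_i$ and satisfies $|z_{k-1}-z_k|\le(1-\beta)\eta$. Define $y_k$ by
$$z_{k-1}=(1-\beta)y_k+\beta z_k.\tag{11}$$
Then $|y_k-z_k|\le\eta$, so $y_k\in X$.

Let $L_k:=\{i:z_k\in K_i\}$ be the set of types who may leave at the end of phase $k$. Choose $i_k$ to maximize $\rho_i(z_k)$, periodically in $k$. By Lemma 4.0, $i_k\in L_k$. Also $\rho_{i_k}(y_k)\ge\kappa-D\eta$.

*Utilities and menus.* Set
$$u_i^k:=\theta_i\cdot(z_k-y_k)-\min_j\theta_j\cdot(z_k-y_k)\in[0,D\eta].$$
In the expression
$$m_k:=\ell_i(y_k)-\ell_i(y_{k+1})+\beta u_i^{k+1}-u_i^k,$$
the type enters only through $\theta_i\cdot[(1-\beta)y_{k+1}+\beta z_{k+1}-z_k]$. This is zero by (11), so $m_k$ does not depend on $i$.

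The menu $M_k$ consists of the standing contract $(y_k,0)$, the *move* $(y_{k+1},m_k)$, and an *exit* $(x_i^*,\ell_i(y_k)-u_i^k)$ for each $i\in L_k$.

*Beliefs.* Fix a small $\xi\in(0,1)$. Given $i$ and $k$, let $k'\ge k$ be the first index with $i\in L_{k'}$, and put
$$\mu_i^k:=\begin{cases}\xi^{2k'}&\text{if }i=i_{k'},\\ \xi^{2k'+1}&\text{otherwise.}\end{cases}$$
Then $\mu_i^{k+1}=\mu_i^k$ for $i\notin L_k$, and $\mu_i^{k+1}\le\xi\mu_i^k$ for $i\in L_k$. Also $\mu^{k+Q}=\xi^{2Q}\mu^k$. The beliefs $P^k\propto\mu^k$ therefore have full support and period $Q$. Since $\mu_{i_k}^k=\xi^{2k}$ and every other coordinate is at most $\xi^{2k+1}$, we have $P^k\to e_{i_k}$ as $\xi\downarrow0$.

Facing $M_k$, type $i$ takes the move with probability $\mu_i^{k+1}/\mu_i^k$ and his own exit otherwise. Bayes' rule gives $P^{k+1}$ after the move and $e_i$ after exit $i$. Let $\pi_*^k$ and $\pi_i^k$ be the total probabilities of these entries. Define $(r^k)$ as the unique $Q$-periodic solution of
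$$r^k=\sum_{i\in L_k}\pi_i^k\big[\ell_i(y_k)-u_i^k\big]+\pi_*^k\big[m_k+\beta r^{k+1}\big].\tag{12}$$
The system is a contraction with modulus at most $\beta$, so its solution is bounded uniformly in $\xi$.

**Claim B.1.** *For sufficiently small $\xi$, (7) holds for every $k$.*

*Proof.* As $\xi\downarrow0$, we have $\pi_{i_k}^k\to1$. Hence
$$\beta r^k\to\beta\big[\ell_{i_k}(y_k)-u_{i_k}^k\big]\ge\ell_{i_k}(y_k)-(1-\beta)\bar\ell-D\eta>\ell_{i_k}(y_k)-\varepsilon.$$
Meanwhile $S(P^k,y_k)\to\ell_{i_k}(y_k)$, and $S(P^k,y_k)-\Gamma(P^k,y_k)\to\rho_{i_k}(y_k)>\kappa-\varepsilon$. There are only $Q$ phases to consider. ∎

**Claim B.2.** *If $\delta^n=\beta$, every triple in $\mathcal V_n$ satisfies (G1) with $\mathcal V_n$-responses.*

*Proof.* The triple $(e_i,x_i^*,0)$ is generated by the menu containing only the standing contract, followed by the same triple. For $j\ge1$, the triple $(P^k,y_k,\delta^j(r^k,u^k))$ is generated by the menu containing only the standing contract, followed by the triple with $j-1$.

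For $j=0$, use $M_k$ and the choice probabilities above, with the following continuations.

- The standing contract has probability zero and is followed by $(P^k,y_k,(r^k,u^k))$. It gives type $i$ utility $\delta u_i^k\le u_i^k$.
- The move is followed by $(P^{k+1},y_{k+1},\delta^{n-1}(r^{k+1},u^{k+1}))$. By the definition of $m_k$, it gives each type $i$ exactly $u_i^k$.
- Exit $i$ is followed by $(e_i,x_i^*,0)$. By (1), it gives type $i'$
$$u_i^k+(\theta_{i'}-\theta_i)\cdot(x_i^*-y_k)=u_{i'}^k-(\theta_{i'}-\theta_i)\cdot(z_k-x_i^*).$$
This is at most $u_{i'}^k$ because $z_k\in K_i$, with equality when $i'=i$.

The prescribed choices are therefore optimal, the maximal utilities are $u^k$, and the profit is $r^k$ by (12). ∎

The two claims prove the proposition. ∎

The proof is unchanged if each $\mu_i^k$ is multiplied by a constant $\omega_i\in[1,2]$, and $\xi$ can be chosen uniformly in $\omega$. For every $\omega$, the conjecture then fails at one of the $Q$ pairs $(P^k(\omega),y_k)$. Each map $\omega\mapsto P^k(\omega)$ pulls null sets of priors back to null sets. The failing priors therefore cannot form a null set.

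## Appendix C. (Supplementary) Proof of Proposition 1.1

I follow Whitmeyer (2026) in building a self-generating set from limits of finite games. Because there is a continuum of allocations, I must also bound the length of menus, which I do as in Bester and Strausz (2001).

Let $F_n$ be a finite $1/n$-net of $X\times[-n,n]$. The game $G_n$ starts from a full-support prior and any allocation, and lasts $n$ dates. Each menu consists of entry 0 and at most $n$ entries from $F_n$. Payoffs are the partial sums of (2).

Every finite game with perfect recall has a sequential equilibrium (Kreps and Wilson, 1982). Its beliefs satisfy condition 3, because that identity holds for completely mixed profiles and passes to limits.

At every history of such an equilibrium, continuation payoffs are nonnegative, and $r+\sum_iP_h(i)u_i\le\bar\ell$. Imitation gives $|u_i-u_j|\le D\operatorname{diam}X$. The same bounds hold just after any menu that the principal uses with positive probability, since it earns $r\ge0$. All these payoff vectors thus lie in one compact box.

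Let $\mathcal W$ be the set of limits of triples $(P_n,x_n,w_n)$ that occur at histories of these sequential equilibria, along sequences in which the number of remaining dates tends to infinity. The set is bounded. It contains a triple for every $(P,x)$: use initial histories, approximate $P$ by full-support priors, and pass to a convergent subsequence.

Fix $(P,x,w)\in\mathcal W$ and a sequence converging to it.

**Claim C.1.** *The triple satisfies (G2).*

*Proof.* Given a menu, replace entry 0 by $(x_n,0)$ and every other entry by a nearest point of the net. Far enough along the sequence, the resulting menu is available, and its equilibrium response earns at most $r_n$.

Pass to a subsequence along which the choice probabilities and continuation triples converge. The limiting triples belong to $\mathcal W$. Bayes' rule, the agent's optimality and the bound on profit are closed conditions, so they hold in the limit. ∎

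**Claim C.2.** *The triple satisfies (G1).*

*Proof.* At the $n$th history, every menu that the principal uses earns $r_n$. By Carathéodory's theorem, the agent's utility vector is a convex combination of his utility vectors after at most $N+1$ of these menus.

Fix one such menu. The vectors $(P^a,m_a+\delta r^a)$ lie in an $N$-dimensional affine space and average to $(P_n,r_n)$ under the weights $\pi_a$. Carathéodory's theorem gives weights $\pi_a'$ with the same average, supported on at most $N+1$ entries with $\pi_a>0$.

If $P_n(i)>0$, set $\sigma_i'(a):=\pi_a'P^a(i)/P_n(i)$. This is positive only on entries that type $i$ chose before, so it is optimal. If $P_n(i)=0$, let type $i$ choose a single optimal entry. Delete all unchosen entries other than entry 0. The reduced menu has at most $2N+2$ entries, its response satisfies Bayes' rule, and its value is unchanged.

Each remaining entry other than 0 is optimal for some type $i$. Its markup therefore equals $\ell_i(x_n)-\ell_i(y_a)+\delta u_i^a$ minus that type's utility after the menu, and so it is uniformly bounded.

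Pass to a subsequence along which the numbers of menus and entries are constant and all offers, weights, probabilities and continuation triples converge. The limit satisfies (G1). ∎

So $\mathcal W$ is self-generating. The first assertion of Lemma 4.1, whose proof does not use existence, now gives an equilibrium at every $(P,x)$. ∎
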